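\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title[A short proof of Berry-Esseen for conditioned walks]
{A short proof of the Berry-Esseen inequality for random walks
conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk, exit time, Rayleigh distribution,
Berry-Esseen inequality, Spitzer-Baxter identity}
\subjclass{Primary 60G50; Secondary 60G40, 60F05}

\begin{document}

\begin{abstract}
Denisov, Tarasov and Wachtel proved that a centred random walk with finite
third moment, conditioned to stay positive, approaches the Rayleigh law at
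rate $n^{-1/2}$. We give a short proof which needs no smoothing and no local
estimates. It also replaces the cube of the Lyapunov ratio in their bound by
the first power, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,X_2,\ldots$ be independent and identically distributed, with
$\E X_1=0$, $\E X_1^2=\sigma^2>0$ and a finite Lyapunov ratio
$$
\beta:=\sigma^{-3}\E|X_1|^3\ge1 .
$$
Put $S_0=0$ and $S_n=X_1+\ldots+X_n$, and write $\overline\Phi$ for the
standard normal tail. By the classical Berry-Esseen inequality
\cite[XVI.5]{Feller}, there is an absolute constant $\gamma_0$ with
\begin{equation}\label{eq:classical}
\sup_{z\in\R}\left|\pr(S_n>z)
-\overline\Phi\left(\frac{z}{\sigma\sqrt n}\right)\right|
\le\gamma_0\frac{\beta}{\sqrt n},\qquad n\ge1.
\end{equation}

This note concerns the analogue of \eqref{eq:classical} for the walk
conditioned on the event $\{\tau>n\}$, where
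$$
\tau:=\inf\{n\ge1:S_n\le0\}.
$$
The limit of $S_n/(\sigma\sqrt n)$ is then the Rayleigh law, by the results of
Iglehart~\cite{Iglehart} and Bolthausen~\cite{Bolthausen}. Polynomial rates of
convergence were obtained by Grama and Xiao~\cite{GX1,GX2}, and the rate
$n^{-1/2}$ by Denisov, Tarasov and Wachtel~\cite{DTW24}. We give a new proof
of the latter result, in the following stronger form.

\begin{theorem}\label{thm:BE}
There is an absolute constant $A$ such that, for all $n\ge1$ and $x\ge0$,
\begin{equation}\label{eq:BE1}
\left|\pr\left(\frac{S_n}{\sigma\sqrt n}\ge x\,\Big|\,\tau>n\right)
-e^{-x^2/2}\right|\le A\frac{\beta}{\sqrt n}
\end{equation}
and
\begin{equation}\label{eq:BE2}
\left|\frac{\pr(\tau>n)}
{\sqrt{\frac2\pi}\,\sigma^{-1}|\E S_\tau|\,n^{-1/2}}-1\right|
\le A\frac{\beta}{\sqrt n}.
\end{equation}
\end{theorem}

Theorem~1 of \cite{DTW24} has $\beta^3$ in place of $\beta$, so it follows
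from Theorem~\ref{thm:BE}. (The second bound is printed there without the
factor $\sigma^{-1}$, which scaling requires when $\sigma\ne1$; compare
\cite[Corollary~2]{DTW26}.) In \cite{DTW26} the same authors treat an
arbitrary starting point and conjecture that the bound should be linear in
$\beta$. Theorem~\ref{thm:BE} confirms this for the starting point zero, the
only one considered here. The first power in \eqref{eq:BE1} cannot be lowered,
see Remark~\ref{rem:sharp}.

The proof in \cite{DTW24} starts from a reflection identity. It smooths the
walk with a special kernel and uses Fourier inversion to estimate the density
of the smoothed walk and the dependence of its tails on time. It also needs
local bounds of order $n^{-3/2}$ for $\pr(S_n\in[z,z+1),\tau>n)$ and for
$\pr(\tau=n)$. The paper \cite{DTW26} keeps this scheme but derives the local
bounds more simply, by time reversal. Green and Sawhney
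\cite[Appendix~B]{GS26} shorten the scheme for the particular increments
arising in their work. Our proof uses none of these steps.

We start instead from the Spitzer-Baxter identity \cite[XVIII.3]{Feller}: for
$|s|<1$ and real $\lambda$,
$$
\sum_{n=0}^\infty s^n\E[e^{i\lambda S_n};\tau>n]
=\exp\left\{\sum_{k=1}^\infty\frac{s^k}{k}\E[e^{i\lambda S_k};S_k>0]\right\}.
$$
Put $\mu_j=\pr(S_j\in\cdot\,,\tau>j)$ and $\nu_k=\pr(S_k\in\cdot\,,S_k>0)$.
Differentiating in $s$ and comparing coefficients gives
$n\mu_n=\sum_{j=0}^{n-1}\mu_j*\nu_{n-j}$. Hence, for $x\ge0$,
\begin{equation}\label{eq:recursion}
n\pr(S_n>x,\tau>n)
=\sum_{j=0}^{n-1}\int_{[0,\infty)}\pr(S_j\in dy,\tau>j)\,
\pr\big(S_{n-j}>(x-y)^+\big).
\end{equation}
This recursion goes back to Eppel~\cite{Eppel}. Vatutin and Wachtel
\cite[Lemma~15]{VW09} use it to prove local limit theorems, and in
\cite{DTW24} it serves to bound local probabilities from above.

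To see why \eqref{eq:recursion} helps, take $x=0$ and let $X_1$ be symmetric
and continuous. The recursion then reads
$$
n\pr(\tau>n)=\tfrac12\E[\tau\wedge n],
$$
so a probability at the single time $n$ has become a sum over the lifetime of
the walk. In general, \eqref{eq:classical} shows that the right hand side of
\eqref{eq:recursion} is close to $\E\sum_{j<\tau\wedge n}h(n-j,S_j)$ for an
explicit Lipschitz function $h$. Such a sum telescopes, up to a Taylor
remainder, once we solve the heat equation with source $h$. The solution has
two more derivatives in space than $h$, which is exactly the smoothness needed
to bound the remainder by the third moment. Telescoping a smooth function
along a walk is the classical method of Lindeberg, Petrovsky and Kolmogorov,
see \cite{Khinchin}. The idea of this note is to apply it to the right hand
side of \eqref{eq:recursion}.

The next section contains two lemmas on moments, the solution of the heat
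equation and the proof of the theorem. Besides \eqref{eq:classical} and the
Spitzer-Baxter identity, we quote only the Wiener-Hopf factorisation and
Lorden's inequality.

\section{Proof of the main theorem}
Both claims are invariant under scaling, so we take $\sigma=1$. We fix
$n\ge1$ and write
$$
X:=X_1,\qquad a:=\E|S_\tau|=|\E S_\tau|,\qquad \theta:=\tau\wedge n .
$$
All constants denoted by $C$ or implied by $O(\cdot)$ are absolute.

\subsection{Moments of the stopped walk.}
Let $\chi^+$ be the first strictly positive value of the walk, and let
$\chi^-:=|S_\tau|$. These ladder heights have finite positive means and
satisfy the Wiener-Hopf factorisation
\begin{equation}\label{eq:WH}
1-\E e^{i\lambda X}
=\big(1-\E e^{i\lambda\chi^+}\big)\big(1-\E e^{-i\lambda\chi^-}\big),
\qquad\lambda\in\R,
\end{equation}
see \cite[XVIII.3 and XVIII.5]{Feller}.

Lorden's inequality \cite[Theorem~1]{Lorden} concerns the partial sums of
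independent copies of a variable $\xi\ge0$ with $0<\E\xi<\infty$. It states
that, for every $y>0$, the first sum that is at least $y$ has mean at most
$y+\E\xi^2/\E\xi$. (Lorden considers the first sum strictly above the level.
Our version follows by Fatou's lemma as the level increases to $y$.)

The next lemma is known up to the constants, see Mogulskii~\cite{Mogulskii}
and the references in \cite{DTW24}. We include a proof to keep the note
self-contained.

\begin{lemma}\label{lem:overshoot}
We have $\E S_\tau^2\le\frac43a\beta$ and
$\E[\theta|S_\tau|]\le\frac43\beta\,\E\theta$.
\end{lemma}

\begin{proof}
Let $Y^+$ and $Y^-$ be independent, with densities
$\pr(\chi^\pm>y)/\E\chi^\pm$ on $(0,\infty)$. By \eqref{eq:WH} and Taylor's
formula,
$$
a\,\E\chi^+\cdot\E e^{i\lambda(Y^+-Y^-)}
=\frac{1-\E e^{i\lambda X}}{\lambda^2}
=\E\left[X^2\int_0^1(1-v)e^{i\lambda vX}dv\right].
$$
The right hand side is the Fourier transform of a measure with total mass
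$1/2$ and first absolute moment $\beta/6$. Hence $\E|Y^+-Y^-|=\beta/3$. On the
other hand, for every real $c$,
$$
\E|c-Y^-|=\frac1a\,\E\int_0^{\chi^-}|c-y|\,dy\ge\frac{\E S_\tau^2}{4a}.
$$
Conditioning on $Y^+$ gives the first claim.

The walk started at $y>0$ enters $(-\infty,0]$ at a weak descending ladder
epoch. By Lorden's inequality with $\xi=\chi^-$, its mean distance from zero
at that time is at most $\E S_\tau^2/a\le\frac43\beta$. For the starting point
zero we also have $\E|S_\tau|=a\le\E S_\tau^2/a$. The Markov property now
gives
$$
\E[|S_\tau|;\tau>j]\le\tfrac43\beta\,\pr(\tau>j),\qquad j\ge0,
$$
and summing over $j<n$ proves the second claim.
\end{proof}

As in \cite{DTW24,DTW26}, we control the lifetime of the walk by optional
stopping.

\begin{lemma}\label{lem:theta}
We have $\E\theta\le5a\max\{\beta,\sqrt n\}$.
\end{lemma}

\begin{proof}
Stopping the martingales $S_j$ and $S_j^2-j$ gives
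$$
\E[S_j;\tau>j]=\E[|S_\tau|;\tau\le j]\le a,\qquad
\E|S_\theta|\le2a,\qquad \E S_\theta^2=\E\theta .
$$
By Taylor's formula, $\E|y+X|^3\le y^3+3y+\beta$ for $y\ge0$. Therefore
$$
\E|S_\theta|^3=\sum_{j=0}^{n-1}\E\big[|S_{j+1}|^3-|S_j|^3;\tau>j\big]
\le3an+\beta\,\E\theta .
$$
By the Cauchy-Schwarz inequality,
$$
(\E\theta)^2\le\E|S_\theta|\,\E|S_\theta|^3\le6a^2n+2a\beta\,\E\theta,
$$
and so $\E\theta\le2a\beta+a\sqrt{6n}$.
\end{proof}

\subsection{A solution of the heat equation.}
Fix $x>0$ and put, for $t>0$ and $y\ge0$,
$$
h(t,y):=\overline\Phi\left(\frac{(x-y)^+}{\sqrt t}\right),
\qquad
g(t):=\sqrt{\frac{2t}{\pi}}\,e^{-x^2/2t}.
$$

\begin{lemma}\label{lem:heat}
There is a continuous function $u$ on $(0,\infty)\times\R$ such that
\begin{equation}\label{eq:boundary}
u(t,y)=g(t)y-h(t,0)y^2\quad\text{for }y\le0,
\qquad
|u(t,y)|\le t\quad\text{for }y\ge0,
\end{equation}
and, for all $k\ge1$ and $y\ge0$,
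\begin{equation}\label{eq:step}
u(k+1,y)-\E u(k,y+X)=h(k,y)+O\left(\frac{\beta}{\sqrt k}\right).
\end{equation}
\end{lemma}

\begin{proof}
We solve $u_t=\frac12u_{yy}+h$ on the half-line $y\ge0$ with $u(t,0)=0$.
Suppressing the argument $t$, put
\begin{gather*}
p(z):=\frac{e^{-z^2/2t}}{\sqrt{2\pi t}},\qquad
I_0(z):=\overline\Phi\left(\frac z{\sqrt t}\right),\\
I_1(z):=tp(z)-zI_0(z),\qquad
I_2(z):=\tfrac12\big(tI_0(z)-zI_1(z)\big).
\end{gather*}
Then $I_0'=-p$, $I_1'=-I_0$ and $I_2'=-I_1$. The $I_m$ are the successive tail
integrals of the heat kernel $p$, so they are positive and solve
$f_t=\frac12f_{zz}$. For $y\ge0$ define
\begin{equation}\label{eq:u}
u(t,y):=th(t,y)-\tfrac12I_2(|x-y|)-\tfrac32I_2(x+y)-xI_1(x+y).
\end{equation}
The second term is chosen to remove the corner of $th$ at $y=x$, and the last
two to make $u(t,0)$ vanish. For $z\ge0$ we have $I_2(z)\le t/4$ and
$zI_1(z)\le tI_0(z)\le t/2$. Hence $|u(t,y)|\le t$.

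For $y\ne x$, differentiation gives
\begin{align}
\nonumber
u_y&=tp(x-y)\ind\{y<x\}+\tfrac12\operatorname{sgn}(y-x)I_1(|x-y|)\\
\label{eq:uy}
&\qquad+\tfrac32I_1(x+y)+xI_0(x+y),\\
\label{eq:uyy}
u_{yy}&=(x-y)^+p(x-y)-\tfrac12I_0(|x-y|)-\tfrac32I_0(x+y)-xp(x+y).
\end{align}
The two jumps in \eqref{eq:uy} at $y=x$ cancel, because $I_1(0)=tp(0)$, and
\eqref{eq:uyy} is continuous. Thus $u(t,\cdot)\in C^2[0,\infty)$. On each side
of $y=x$, the function $h$ and the last three terms of \eqref{eq:u} solve the
heat equation. Therefore
\begin{equation}\label{eq:pde}
u_t=\tfrac12u_{yy}+h
\end{equation}
for $y\ne x$ and, by continuity, for all $y\ge0$. At $y=0$ formulas
\eqref{eq:u}--\eqref{eq:uyy} give
$$
u(t,0)=0,\qquad u_y(t,0)=2tp(x)=g(t),\qquad u_{yy}(t,0)=-2I_0(x)=-2h(t,0).
$$
So, defining $u$ for $y<0$ by \eqref{eq:boundary}, we get
$u(t,\cdot)\in C^2(\R)$.

Now differentiate $h$ and \eqref{eq:uyy} once more. Since $s^me^{-s^2/2}$ is
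bounded for $0\le m\le3$, and since $x\le x+y$ in the last term of
\eqref{eq:uyy}, we obtain for $y\ge0$
$$
|u_{yyy}|\le\frac{C}{\sqrt t}\quad(y\ne x),
\qquad
|u_{tt}|=\left|\tfrac12\partial_tu_{yy}+h_t\right|\le\frac Ct .
$$
As $u_{yy}(t,\cdot)$ is constant on $(-\infty,0]$, it is Lipschitz on all of
$\R$ with constant $C/\sqrt t$. Taylor's formula then yields, for $y\ge0$,
\begin{align*}
u(k+1,y)&=u(k,y)+u_t(k,y)+O(1/k),\\
\E u(k,y+X)&=u(k,y)+\tfrac12u_{yy}(k,y)+O(\beta/\sqrt k).
\end{align*}
Subtracting and using \eqref{eq:pde}, we get \eqref{eq:step}.
\end{proof}

\subsection{Completion of the proof.}
We show that, for every $x>0$,
\begin{equation}\label{eq:main}
n\pr(S_n>x,\tau>n)=ag(n)+O(a\beta).
\end{equation}
If $n\le\beta^2$, this holds because $ag(n)\le a\sqrt n\le a\beta$ and, by
Lemma~\ref{lem:theta}, $n\pr(\tau>n)\le\E\theta\le5a\beta$. So let
$n>\beta^2$, in which case $\E\theta\le5a\sqrt n$. Put
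$$
H:=\sum_{j=0}^{n-1}\E[h(n-j,S_j);\tau>j],
\qquad
R:=\beta\sum_{j=0}^{n-1}\frac{\pr(\tau>j)}{\sqrt{n-j}} .
$$
The sequence $\pr(\tau>j)$ is non-increasing and $(n-j)^{-1/2}$ is increasing.
By Chebyshev's sum inequality,
$$
R\le\frac\beta n\sum_{j=0}^{n-1}\pr(\tau>j)\sum_{k=1}^n\frac1{\sqrt k}
\le\frac{2\beta\,\E\theta}{\sqrt n}\le10a\beta .
$$

We evaluate $H$ in two ways. First, \eqref{eq:recursion} and
\eqref{eq:classical} give
$$
n\pr(S_n>x,\tau>n)=H+O(R).
$$
Second, $u(n+1,0)=0$, so telescoping and \eqref{eq:step} give
\begin{align*}
-\E u(n+1-\theta,S_\theta)
&=\sum_{j=0}^{n-1}\E\big[u(n+1-j,S_j)-u(n-j,S_{j+1});\tau>j\big]\\
&=H+O(R).
\end{align*}
Comparing the two and inserting \eqref{eq:boundary}, we arrive at
\begin{multline}\label{eq:exit}
n\pr(S_n>x,\tau>n)
=\E\big[g(n+1-\tau)|S_\tau|;\tau\le n\big]\\
+O\big(R+\E S_\tau^2+\pr(\tau>n)\big).
\end{multline}
The error here is $O(a\beta)$, by Lemma~\ref{lem:overshoot} and because
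$\pr(\tau>n)\le R$.

Next, $g(0+)=0$ and $0\le g'(t)=(1+x^2/t)p(x)\le C/\sqrt t$. Thus
$|g(n)-g(t)|\le C(n-t)/\sqrt n$ for $0<t\le n$, and
$$
\big|g(n)-g(n+1-\theta)\ind\{\tau\le n\}\big|\le C\frac{\theta}{\sqrt n}.
$$
Hence the main term in \eqref{eq:exit} differs from $ag(n)$ by at most
$C\E[\theta|S_\tau|]/\sqrt n$, which is $O(a\beta)$ by
Lemma~\ref{lem:overshoot}. This proves \eqref{eq:main}.

Divide \eqref{eq:main} by $a\sqrt{2n/\pi}$ and replace $x$ by $x\sqrt n$.
Taking the limit from the left at each $x>0$, and from the right at $x=0$, we
obtain
$$
r(x):=\frac{\pr(S_n\ge x\sqrt n,\tau>n)}{a\sqrt{2/(\pi n)}}
=e^{-x^2/2}+O\left(\frac\beta{\sqrt n}\right),\qquad x\ge0.
$$
For $x=0$ this is \eqref{eq:BE2}. The conditional probability in
\eqref{eq:BE1} equals $q:=r(x)/r(0)\le1$, and
$$
|q-r(x)|=q\,|1-r(0)|=O\left(\frac\beta{\sqrt n}\right).
$$
This gives \eqref{eq:BE1} and completes the proof of
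Theorem~\ref{thm:BE}.\qed

\begin{remark}\label{rem:sharp}
Given $\beta\ge1$, let $X$ take each of the values $\pm\beta$ with probability
$1/(2\beta^2)$, and the value $0$ otherwise. Then $\sigma=1$ and
$\E|X|^3=\beta$. The conditional probability in \eqref{eq:BE1} is constant in
$x$ between consecutive multiples of $\beta/\sqrt n$. If $n\ge\beta^2$, one of
these intervals lies in $[1,3]$, where the derivative of $e^{-x^2/2}$ is
bounded away from zero. So the supremum over $x$ of the left hand side of
\eqref{eq:BE1} is at least $c\beta/\sqrt n$, with an absolute constant
$c>0$.\hfill$\diamond$
\end{remark}

\end{document}
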